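\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale={0.74,0.78}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eee}{\mathrm{e}}
\newcommand{\ddd}{\mathrm{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\ }
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title[Large deviations for sparse dynamic random graphs]{Large deviations of sample paths and time averages\\ in sparse dynamic Erd\H{o}s-R\'enyi random graphs}
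\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let each pair among $n$ vertices be resampled at rate $1$ and made an edge with probability $p=p(n)$. For $n^{-1/\Delta}\ll p\ll 1$ we prove a sample-path large deviation principle (LDP), with rate $\frac12n^2p^\Delta\log(1/p)$, for the joint evolution of the counts of all connected graphs of maximal degree at most $\Delta$. The rate function is the cost of creating and maintaining a planted structure. We then determine the upper tail of time-averaged subgraph counts (i)~for every connected graph on horizons of order at most $\log(1/p)$, (ii)~for every connected regular graph on all longer horizons, and (iii)~for every graph on sufficiently long horizons, with $p$ fixed or tending to zero arbitrarily fast. On intermediate horizons the cost is sublinear in time and is realised by one short-lived clique. On long horizons it depends on the graph only through its number of edges.
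\end{abstract}

\maketitle

\section{Introduction and main results}
\label{S1}

After some background in Section~\ref{S1.1}, we define the limit objects in Section~\ref{S1.2}, recall the static upper tail in Section~\ref{S1.3}, and introduce the dynamics in Section~\ref{S1.4}. The main theorem is stated in Section~\ref{S1.5} and discussed in Section~\ref{S1.6}.

\subsection{Motivation and background}
\label{S1.1}

Chatterjee and Varadhan \cite{CV} proved an LDP for the dense Erd\H{o}s-R\'enyi random graph (ERRG) on the space of graphons. Braunsteins, den Hollander and Mandjes \cite{BHM} extended it to the trajectory of a dense ERRG whose edges switch on and off. Neither result is informative when the edge density $p$ tends to zero. In that regime an excess of subgraphs is caused by a vanishing fraction of the edges, which the graphon does not record.

For a single sparse graph a rich theory has since been built. It includes nonlinear large deviations \cite{CDe,CDP}, the solution of the upper-tail variational problem \cite{BGLZ}, its joint version \cite{CoD}, and combinatorial methods that reach much smaller densities \cite{HMS,BB,BK,CHMS}. For the dynamic ERRG, the large deviation results we know of concern the number of edges \cite{MSBS}, the dense graphon \cite{BHM}, and time averages of the dense graphon \cite{BBR}.

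This paper develops the dynamic theory in the sparse regime. We identify the cost of an arbitrary trajectory of the subgraph counts. We also answer the dynamic form of the upper-tail question: how unlikely is it that a subgraph count, averaged over a time interval, exceeds its mean by a constant factor?

\subsection{Subgraph counts and planted kernels}
\label{S1.2}

Fix $\Delta\ge2$, and let $\cH$ be the set of connected graphs with at least one edge and maximal degree at most $\Delta$. Abbreviate
\begin{equation}
N=\tbinom n2,\qquad L=\log(1/p),\qquad m=\tfrac12n^2p^\Delta .
\end{equation}
For a graph $H$ with $v(H)$ vertices and $e(H)$ edges, and a graph $G$ on $[n]$, let $y_H(G)$ be the number of copies of $H$ in $G$ divided by its expectation in the ERRG $G(n,p)$.

A \emph{planted kernel} is a pair $w=(A,B)$ of integrable functions $A\colon\RR_+\times[0,1]\to[0,1]$ and $B\colon\RR_+^2\to[0,1]$, with $B$ symmetric. For planted kernels and their differences we use the norm
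\begin{equation}
\|w\|=2\int|A|+\int|B|.
\end{equation}
Here $A$ describes edges between hubs, counted in units of $np^\Delta$, and ordinary vertices, counted in units of $n$. The function $B$ describes edges among vertices counted in units of $np^{\Delta/2}$. Thus $\|w\|$ is the number of edges in units of $m$.

For $H\in\cH$, let $\mathcal S(H)$ be the collection of independent sets, including the empty set, whose vertices all have degree $\Delta$. Let $\chi_H=1$ if $H$ is $\Delta$-regular and $\chi_H=0$ otherwise. Put
\begin{equation}
\label{yw}
y_H(w)=\sum_{S\in\mathcal S(H)}\tau_S(A)+\chi_H\,t(H,B),
\end{equation}
where $\tau_\emptyset=1$ and
\[
\tau_S(A)=\int_{\RR_+^S\times[0,1]^{V(H)\setminus S}}\ddd x\prod_{u\in S}\prod_{u'\sim u}A(x_u,x_{u'}),
\qquad
t(H,B)=\int_{\RR_+^{V(H)}}\ddd x\prod_{uu'\in E(H)}B(x_u,x_{u'}).
\]
Write $y(w)=(y_H(w))_{H\in\cH}$.

\subsection{The static upper tail}
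\label{S1.3}

Except in Theorem~\ref{T:long}, we assume that
\begin{equation}
\label{Ap}
p\to0,\qquad np^\Delta\to\infty .
\end{equation}
Let $P_H(\theta)=\sum_{S\in\mathcal S(H)}\theta^{|S|}$ and
\begin{equation}
\gamma_H(x)=\max\big\{P_H(x/2)-1,\ \chi_H\,x^{v(H)/2}\big\},\qquad x\ge0.
\end{equation}
The first term is the value of $y_H(w)-1$ for the \emph{hub} $w=(1_{[0,x/2]\times[0,1]},0)$. The second is its value for the \emph{clique} $w=(0,1_{[0,\sqrt x]^2})$. If $H$ has maximal degree $\Delta$, then $\gamma_H$ is convex and strictly increasing, and we call its inverse $\varphi_H$. By \cite{BGLZ,HMS,BB,BK},
\begin{equation}
\label{static}
-\log\PP\big(y_H(G(n,p))\ge1+\delta\big)=(1+o(1))\,mL\,\varphi_H(\delta),\qquad\delta>0 .
\end{equation}
For triangles, $\varphi_{K_3}(\delta)=\min\{\frac23\delta,\delta^{2/3}\}$. Our proofs do not use \eqref{static}.

\subsection{Dynamics for the sparse ERRG}
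\label{S1.4}

Each pair of vertices carries an independent Poisson clock of rate $1$. At every ring the pair is made active with probability $p$ and inactive otherwise. Hence the on-rate is $p$ and the off-rate is $1-p$, and any other two rates reduce to this form by a change of the time unit. We write $G_n(t)$ for the graph at time $t$, and let $G_n(0)$ have the stationary law $G(n,p)$.

The horizon $T=T(n)$ may depend on $n$. The natural time scale is $L$, since keeping an edge active for that long is as unlikely as creating it. For the sample-path LDP we assume that
\begin{equation}
\label{AT}
\liminf_{n\to\infty}T>0,\qquad T/L\to\kappa\in[0,\infty),
\end{equation}
so that a fixed horizon corresponds to $\kappa=0$. Put
\begin{equation}
Y_n(t)=\big(y_H(G_n(Tt))\big)_{H\in\cH},\qquad t\in[0,1].
\end{equation}

Fix a countable set $\mathbb T\subset[0,1]$ of observation times. Let $\cY$ be the space of paths $y\colon[0,1]\to\RR^{\cH}$ with integrable coordinates, equipped with the seminorms $\int_0^1\ddd t\,|y_H(t)|$ and $|y_H(s)|$, for $H\in\cH$ and $s\in\mathbb T$. Paths that no seminorm distinguishes are identified. This space is separable and metrisable.

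\subsection{Main theorem: sample-path LDP}
\label{S1.5}

For a path $w=(w_t)_{t\in[0,1]}$ of planted kernels, define the \emph{creation cost}
\begin{equation}
\mathcal C(w)=\|w_0\|+\sup_{0=t_0<\dots<t_\ell=1}\ \sum_{j=1}^\ell\big\|(w_{t_j}-w_{t_{j-1}})^+\big\|,
\end{equation}
where the positive part is taken pointwise. Then $\sup_t\|w_t\|\le\mathcal C(w)$, and the total variation of $w$ is at most $2\mathcal C(w)$. The \emph{action} is
\begin{equation}
\label{action}
I(w)=\mathcal C(w)+\kappa\int_0^1\ddd t\,\|w_t\|,
\end{equation}
with $I(w)=\infty$ when $\mathcal C(w)=\infty$.

\begin{theorem}{\bf [Sample-path LDP]}
\label{T:main}
Subject to \eqref{Ap} and \eqref{AT}, the sequence $(Y_n)$ satisfies the LDP on $\cY$ with rate $mL$ and with good rate function
\begin{equation}
\label{J}
J(y)=\inf\big\{I(w)\colon\ (y(w_t))_{t\in[0,1]}=y\text{ in }\cY\big\}.
\end{equation}
That is, $J$ has compact level sets and
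\[
\begin{aligned}
\limsup_{n\to\infty}\frac1{mL}\log\PP(Y_n\in\mathcal F)&\le-\inf_{\mathcal F}J&&\forall\,\mathcal F\subseteq\cY\text{ closed},\\
\liminf_{n\to\infty}\frac1{mL}\log\PP(Y_n\in\mathcal O)&\ge-\inf_{\mathcal O}J&&\forall\,\mathcal O\subseteq\cY\text{ open}.
\end{aligned}
\]
The infimum in \eqref{J} is attained whenever it is finite.
\end{theorem}

\subsection{Discussion}
\label{S1.6}

The action has a simple reading. Creating an edge costs $L$, keeping it costs $1$ per unit of time, and deleting it is free. Unlike in the dense LDP of \cite{BHM}, paths with jumps can have finite cost.

The subgraph counts also have a memory. Take $\kappa=0$ and $\delta\ge\frac{27}8$. Raising $y_{K_3}$ to $1+\delta$ costs $\delta^{2/3}$, by means of a clique. Deleting half of the edges of the clique makes it bipartite and brings $y_{K_3}$ back to $1$. From there a second excursion to $1+\delta$ costs at most $\frac12\delta^{2/3}$.

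The proof has to overcome two difficulties.
\begin{itemize}
\item[$\circ$] The edges responsible for a deviation are random and change with time. We find one small set of pairs, out of a family of negligible entropy, that accounts for all counts at all times.
\item[$\circ$] These edges may live on many scales, and they must converge with a labelling that is common to all times. We show that every relevant scale can be absorbed into $A$ or $B$.
\end{itemize}
Several ingredients come from earlier work. Lemma~\ref{L:mom} is the moment argument of \cite{JOR,HMS}, and the sorting of vertices by degree goes back to \cite{BGLZ}. Kernels on $\RR_+^2$ are used as graph limits in \cite{BCCH}, and the decomposition into scales follows the concentration-compactness method \cite{Li}. Our contribution concerns the dynamics, and we make no claim of novelty for statements about a single time.

The condition $np^\Delta\to\infty$ cannot be dropped, because already \eqref{static} changes when there is no room for a hub \cite{HMS}. Dependent edges and non-stationary initial graphs are not treated here.

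\subsection{Outline}

Section~\ref{S2} states the results on time averages. Section~\ref{S3} is deterministic and constructs limits of planted graphs. Theorem~\ref{T:main} is proved in Section~\ref{S4}, and the results of Section~\ref{S2} in Section~\ref{S5}.

\section{Applications}
\label{S2}

Fix a graph $H$ with $v$ vertices and $k$ edges, fix $\delta>0$, and put
\begin{equation}
\mathsf R_n=-\log\PP\Big(\frac1T\int_0^T\ddd t\,y_H(G_n(t))\ge1+\delta\Big).
\end{equation}
Section~\ref{S2.1} follows $\mathsf R_n$ as the horizon grows under \eqref{Ap}. Section~\ref{S2.2} treats long horizons without that assumption.

\subsection{Application 1: bursts}
\label{S2.1}

\begin{theorem}{\bf [Short horizons]}
\label{T:short}
Let $H$ be connected with maximal degree $\Delta$. Subject to \eqref{Ap} and \eqref{AT},
\begin{equation}
\label{short}
\lim_{n\to\infty}\frac{\mathsf R_n}{mL}=\min_{0<s\le1}\,(1+\kappa s)\,\varphi_H(\delta/s).
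\end{equation}
\end{theorem}

For triangles and $\kappa\ge2$, the right-hand side is the smaller of
\[
c_{\rm hub}=\tfrac23\delta(1+\kappa),\qquad c_{\rm clique}=3(\delta\kappa/2)^{2/3}.
\]
The most likely path bifurcates where these two values meet.

\begin{corollary}{\bf [Optimal paths]}
\label{C:paths}
Let $H=K_3$, $\Delta=2$ and $\kappa>2$, and condition on the event in $\mathsf R_n$. Then the $L^1[0,1]$-distance from $t\mapsto y_{K_3}(G_n(Tt))$ to the following set tends to $0$ in probability:
\begin{itemize}
\item[\rm(i)] $\{1+\delta\}$, if $c_{\rm hub}<c_{\rm clique}$;
\item[\rm(ii)] $\{1+\frac12\delta\kappa\,1_{[a,a+2/\kappa]}\colon\,0\le a\le1-2/\kappa\}$, if $c_{\rm clique}<c_{\rm hub}$.
\end{itemize}
\end{corollary}

For every $\delta>0$, case (ii) occurs when $\kappa$ is large. All the extra triangles then appear in a single burst, whose duration $2\log(1/p)$ depends neither on $\delta$ nor on $T$. For regular graphs the same cost formula extends to all longer horizons. For $v\ge3$ and $\xi>0$, let
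\begin{equation}
\label{Psi}
\Psi(\xi)=\min_{\sigma\ge\xi}\,(1+\sigma)(\xi/\sigma)^{2/v}=
\begin{cases}
\frac v{v-2}\big(\frac{v-2}2\,\xi\big)^{2/v},&\xi\le\frac2{v-2},\\[2pt]
1+\xi,&\xi\ge\frac2{v-2}.
\end{cases}
\end{equation}

\begin{theorem}{\bf [All longer horizons]}
\label{T:mid}
Let $H$ be connected and $\Delta$-regular. Subject to \eqref{Ap}, if $T/L\to\infty$, then
\begin{equation}
\mathsf R_n=(1+o(1))\,NL\,\Psi\big(\delta p^kT/L\big).
\end{equation}
\end{theorem}

Theorems~\ref{T:short} and \ref{T:mid} together settle the problem for connected regular graphs on every horizon $T\ge1$. The cost grows like $T^{2/v}$ until the clique fills the whole graph, at $T\asymp Lp^{-k}$, and it grows linearly afterwards.

\subsection{Application 2: long horizons}
\label{S2.2}

In the linear regime no regularity of $H$ and no lower bound on $p$ are needed. Let
\begin{equation}
\cD_p(q)=\big(\sqrt{q(1-p)}-\sqrt{p(1-q)}\big)^2,\qquad q\in[0,1],
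\end{equation}
be the Donsker-Varadhan rate function of one edge. Let $\hat\psi_p$ be the convex minorant of $x\mapsto\cD_p(x^{1/k})$ on $[0,1]$.

\begin{theorem}{\bf [Long horizons]}
\label{T:long}
Let $H$ be any graph with $k\ge2$ edges, and let $n\to\infty$.
\begin{itemize}
\item[\rm(i)] If $p\in(0,1)$ is fixed, $(1+\delta)p^k<1$ and $T\to\infty$, then
\[
\mathsf R_n=(1+o(1))\,NT\,\hat\psi_p\big((1+\delta)p^k\big).
\]
\item[\rm(ii)] If $p\to0$ at any speed and $Tp^k/L\to\infty$, then $\mathsf R_n=(1+o(1))\,NT\,\delta p^k$.
\end{itemize}
\end{theorem}

The proof does not go through Theorem~\ref{T:main}. It shows that an optimal strategy is to spend the time in at most two \emph{homogeneous} ERRGs. This is in contrast with a single dense graph, where the optimiser can be inhomogeneous \cite{CV,LZ} and has been identified only in parts of the phase diagram (see \cite{LIKNY}). For irregular $H$, the range $L\ll T\lesssim Lp^{-k}$ is left open by our results.

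\section{Limits of planted graphs}
\label{S3}

Section~\ref{S3.1} collects counting estimates, Section~\ref{S3.2} extracts limits of graphs, and Section~\ref{S3.3} turns to paths. All statements in this section also hold along subsequences of $n$. Constants $c,C>0$ may depend on the fixed graphs involved.

\subsection{Counting estimates}
\label{S3.1}

We view a graph $K$ on $[n]$ as a function on $[n]^2$, and integrate with respect to the uniform probability measure. Thus $\int K=p^\Delta|K|/m$, where $|K|$ is the number of edges. Let $t(F,K)$ be the homomorphism density, and put
\begin{equation}
f_H(K)=\sum_{F\subseteq H}p^{-e(F)}\,t(F,K),
\end{equation}
where $F$ runs over the edge subsets of $H$ and $t(\emptyset,K)=1$. Expanding the product of $K+p$ over the edges of $H$, we get for $G=G(n,p)$ that
\begin{equation}
\label{cond}
\EE\big[y_H(G)\mid K\subseteq G\big]\le(1+o(1))f_H(K),\qquad\text{uniformly in }K.
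\end{equation}

We use Finner's inequality \cite{F} in the following form. Let $g_1,\dots,g_\ell$ be $[0,1]$-valued functions, each of a subset of the variables. Suppose that each variable either occurs in exactly $\Delta$ of them, or occurs in fewer and ranges over a probability space. Then $\int\prod_jg_j\le\prod_j(\int g_j)^{1/\Delta}$, where each $g_j$ is integrated over its own variables. For $H\in\cH$ this gives
\begin{equation}
\label{finner}
f_H(K)\le\big(1+(|K|/m)^{1/\Delta}\big)^{e(H)},\qquad
y_H(w)\le P_H\big({\textstyle\int}A\big)+\chi_H\big({\textstyle\int}B\big)^{v(H)/2}\le1+\gamma_H(\|w\|).
\end{equation}
The last inequality holds because a convex function on a segment is largest at an endpoint. Replacing one edge at a time, we also get
\begin{equation}
\label{cont}
|f_H(K)-f_H(K')|\le C_M\big(|K\triangle K'|/m\big)^{1/\Delta},\qquad|y_H(w)-y_H(w')|\le C_M\|w-w'\|^{1/\Delta},
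\end{equation}
whenever $|K|,|K'|\le Mm$ and $\|w\|,\|w'\|\le M$.

Now fix $K$ and $\rho>0$ with $\int K\le\rho$, and define
\[
\omega(x)=1+\rho^{-1}\int\ddd x'\,K(x,x').
\]
Then $\omega\ge1$ and $\int\omega\le2$. Let $F$ have maximal degree at most $\Delta$, and let $\eta\in(0,1)$. Call a homomorphism $x$ of $F$ into $K$ \emph{$\eta$-balanced} if
\[
\omega(x_u)\le1/\eta\ \text{ whenever }\deg u<\Delta,\qquad
\eta\le\rho\,\omega(x_u)\omega(x_{u'})\le1/\eta\ \text{ whenever }u\sim u'.
\]

\begin{lemma}
\label{L:bal}
The homomorphisms that are not $\eta$-balanced contribute at most $C\eta^{1/\Delta}\rho^{e(F)/\Delta}$ to $t(F,K)$.
\end{lemma}

\begin{proof}
The set $\{\omega>1/\eta\}$ has measure at most $2\eta$. If $\deg u<\Delta$, then its indicator can be added as a further function of $x_u$ in Finner's inequality. This deals with the first condition. The set of $(x,x')$ with $\rho\,\omega(x)\omega(x')>1/\eta$ has measure at most $4\eta\rho$. Using its indicator on the edge $uu'$ deals with the upper bound in the second condition.

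For the lower bound, fix $x_u=x$ and $x_{u'}=x'$ with $\rho\,\omega(x)\omega(x')<\eta$. Each other edge at $u$ gives a function with integral at most $\rho\,\omega(x)$, and similarly at $u'$. By Finner's inequality and $\omega\ge1$, the integral over the remaining variables is at most
\[
\rho^{(e(F)-1)/\Delta}\big(\omega(x)\omega(x')\big)^{(\Delta-1)/\Delta}\le\eta^{(\Delta-1)/\Delta}\rho^{e(F)/\Delta-1}.
\]
Integrating against $K(x,x')$ gives the claim.
\end{proof}

The \emph{shell} of level $c\in\mathbb N_0$ is $X_c=\{x\colon\lfloor\log\omega(x)\rfloor=c\}$, and its \emph{mass} is $\pi_c=\int_{X_c}\omega$. Note that $\sum_c\pi_c\le2$ and $\int_{X_c\times[n]}K\le\rho\pi_c$.

\begin{lemma}
\label{L:light}
Let $F\in\cH$. The homomorphisms that send some vertex into a shell of mass at most $\zeta$ contribute at most $\eps_F(\zeta)\rho^{e(F)/\Delta}$ to $t(F,K)$, where $\eps_F$ depends only on $F$ and $\lim_{\zeta\downarrow0}\eps_F(\zeta)=0$.
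\end{lemma}

\begin{proof}
By Lemma~\ref{L:bal} we may restrict to $\zeta$-balanced homomorphisms. Put $r=C\log(1/\zeta)$, and let $\mathcal N(c)$ be the set of levels within distance $r$ of $c$ or of $\log(1/\rho)-c$. Since $F$ is connected, if one vertex has level $c$, then all vertices have levels in $\mathcal N(c)$.

If $F$ has a vertex of degree less than $\Delta$, then all levels lie in a fixed set of size $O(r)$. The shells of mass at most $\zeta$ among them have total mass $O(r\zeta)$. Finner's inequality gives the bound $C(r\zeta)^{1/\Delta}\rho^{e(F)/\Delta}$.

If $F$ is $\Delta$-regular, then for each vertex $u$ there are $\Delta$ edges at $u$ and at least one further edge. Hence the homomorphisms with $x_u\in X_c$ contribute at most
\[
\pi_c\Big(\sum_{c'\in\mathcal N(c)}\pi_{c'}\Big)^{1/\Delta}\rho^{e(F)/\Delta}.
\]
Sum this over the $c$ with $\pi_c\le\zeta$. The levels $c$ for which all shells in $\mathcal N(c)$ have mass at most $\sqrt\zeta$ give at most $C(r\sqrt\zeta)^{1/\Delta}\rho^{e(F)/\Delta}$. There are $O(r/\sqrt\zeta)$ other levels, and they give at most $Cr\sqrt\zeta\,\rho^{e(F)/\Delta}$.
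\end{proof}

\subsection{Compactness}
\label{S3.2}

We say that a sequence of graphs $G_n$ on $[n]$ has property (L) if the following holds.
\begin{itemize}
\item[(L)] For every $F$ of maximal degree at most $\Delta$, and uniformly in the sets $U_u\subseteq[n]$, there are at least $p^{e(F)}\big(\prod_u|U_u|-o(n^{v(F)})\big)$ injective homomorphisms $x$ of $F$ into $G_n$ with $x_u\in U_u$ for all $u$.
\end{itemize}

\begin{proposition}
\label{P:comp}
{\rm(i)} Let $K_{n,s}$ be graphs on $[n]$, indexed by $s$ in a countable set, with $|\bigcup_sK_{n,s}|\le Mm$. Then there are planted kernels $w_s$ such that, along a subsequence and for all $H\in\cH$ and $s,s'$, we have $f_H(K_{n,s})\to y_H(w_s)$ and
\begin{equation}
\label{lsc}
\|w_s\|\le\liminf_n|K_{n,s}|/m,\qquad\|(w_s-w_{s'})^+\|\le\liminf_n|K_{n,s}\setminus K_{n,s'}|/m .
\end{equation}
{\rm(ii)} If $(G_n)$ has property {\rm(L)}, $K_n\subseteq G_n$ and $|K_n|=O(m)$, then $y_H(G_n)\ge f_H(K_n)-o(1)$ for all $H\in\cH$.
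\end{proposition}

\begin{proof}
The proof has 4 steps, in which we pass to subsequences without further mention.

\step1 \emph{Scales.} Form the shells of $\bigcup_sK_{n,s}$ with $\rho=Mp^\Delta$, and list them as $X^1,X^2,\dots$ by decreasing mass. The mass of $X^i$ is at most $2/i$, and we may assume that it converges. Let $\mathcal I$ be the set of $i$ with a positive limit, and let $\nu_i=|X^i|/n$. For $i\in\mathcal I$ we have $\omega\asymp1/\nu_i$ on $X^i$. Since $\omega\le1+1/\rho$, it follows that $\nu_i\ge cp^\Delta$, and so $|X^i|\to\infty$.

We may assume that $\nu_i$, $\nu_i/\nu_j$, $\nu_i/p^\Delta$ and $\nu_i\nu_j/p^\Delta$ converge in $[0,\infty]$. Put $i,j\in\mathcal I$ in the same \emph{class} if $\nu_i\asymp\nu_j$. The \emph{bulk} class has $\nu_i\asymp1$, and the \emph{hub} class has $\nu_i\asymp p^\Delta$. Call $i$ and $j$ \emph{matched} if $\nu_i\nu_j\asymp p^\Delta$. Each class is matched with at most one class, possibly itself, and the hub class is matched with the bulk class.

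We can therefore choose sequences $\sigma_i$, constant on classes, such that $\sigma_i=1$ on the bulk, $\sigma_i\sigma_j=p^\Delta$ for matched $i,j$, and $a_i=\lim\nu_i/\sigma_i\in(0,\infty)$. Indeed, take $\sigma_i=p^{\Delta/2}$ on a class matched with itself. For any other matched pair, besides bulk and hub, take some $\nu_i$ on one class and $p^\Delta/\nu_i$ on the other.

The bulk weights $a_i$ sum to $1$. To see this, note that $\{\omega\le\Lambda\}$ has measure at least $1-2/\Lambda$ and meets at most $1+\log\Lambda$ shells. A shell with index above $\ell$ has measure at most $2/\ell$, while the non-bulk shells with index at most $\ell$ cover only $o(1)$ of this set. Let $n$, $\ell$ and $\Lambda$ tend to infinity in this order.

\step2 \emph{Kernels.} Sample independent uniform points $\xi^i_1,\xi^i_2,\dots$ from each $X^i$, $i\in\mathcal I$. The array $Z_{\alpha\beta}=(K_{n,s}(\xi^i_\alpha,\xi^j_\beta))_{s,i,j}$, $\alpha\ne\beta$, takes values in a compact metric space, so we may assume that it converges in law. The limit is jointly exchangeable, and its restrictions to disjoint index sets are independent. By the Aldous-Hoover theorem \cite[Chapter~7]{K}, it has the form $Z_{\alpha\beta}=g(U_\alpha,U_\beta,U_{\{\alpha,\beta\}})$ with independent uniform variables $U$.

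Integrating out the last variable, we get functions $W_s^{ij}\colon[0,1]^2\to[0,1]$ with $W_s^{ij}(x,x')=W_s^{ji}(x',x)$. For each $F$ and $\phi\colon V(F)\to\mathcal I$, the probability that independent uniform points of the shells $X^{\phi(u)}$ form a homomorphism into $K_{n,s}$ converges to
\[
t_s(F,\phi)=\int_{[0,1]^{V(F)}}\ddd x\prod_{uu'\in E(F)}W_s^{\phi(u)\phi(u')}(x_u,x_{u'}).
\]
By Jensen's inequality, $\int(W_s^{ij}-W_{s'}^{ij})^+$ is at most the limiting density of $K_{n,s}\setminus K_{n,s'}$ between $X^i$ and $X^j$.

Represent each $i\in\mathcal I$ by an interval of length $a_i$. Let the bulk intervals tile $[0,1]$, place the hub intervals disjointly in $\RR_+$, and place the other intervals disjointly in a second copy of $\RR_+$. Let $A_s$ be the rescaled $W^{ij}_s$ on the hub-bulk rectangles, let $B_s$ be the rescaled $W_s^{ij}$ on all other matched rectangles, and let both vanish elsewhere. Since $\nu_i\nu_j/p^\Delta\to a_ia_j$ for matched $i,j$, Fatou's lemma gives \eqref{lsc}.

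\step3 \emph{Counts.} Let $F\in\cH$. Call $\phi\colon V(F)\to\mathcal I$ \emph{admissible} if it sends edges to matched pairs and vertices of degree less than $\Delta$ to the bulk. If $\phi$ is not admissible, then for every $\eta$ its homomorphisms are eventually not $\eta$-balanced, and so they contribute $o(p^{e(F)})$ by Lemma~\ref{L:bal}. If $\phi$ is admissible, then
\[
\prod_u\sigma_{\phi(u)}=\prod_u\sigma_{\phi(u)}^{\deg u/\Delta}=\prod_{uu'\in E(F)}\big(\sigma_{\phi(u)}\sigma_{\phi(u')}\big)^{1/\Delta}=p^{e(F)}.
\]
By Lemma~\ref{L:light}, the shells outside $\mathcal I\cap[\ell]$ are negligible as $n\to\infty$ and then $\ell\to\infty$. Therefore
\begin{equation}
\label{sumphi}
p^{-e(F)}\,t(F,K_{n,s})\to\sum_{\phi\text{ admissible}}t_s(F,\phi)\prod_ua_{\phi(u)} .
\end{equation}
As $F$ is connected, an admissible $\phi$ uses a single matched pair of classes. If this is the hub-bulk pair, then the hub vertices form one side of a bipartition of $F$ and all have degree $\Delta$. Otherwise $F$ is $\Delta$-regular, and these $\phi$ together contribute $t(F,B_s)$.

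Now multiply \eqref{sumphi} over the components of each $F\subseteq H$, and sum over $F$. A $\Delta$-regular component is all of $H$. In every other term the hub vertices form a set $S\in\mathcal S(H)$, and $F$ consists of the edges that meet $S$. The total is \eqref{yw}, which proves (i).

\step4 \emph{Lower bound.} By (i) and a subsequence argument, it suffices for (ii) to show that $\liminf y_H(G_n)\ge y_H(w)$, where $w$ is the limit of $K_n$ constructed above. Different maps $\phi\colon V(H)\to\mathcal I$ give disjoint sets of embeddings, so we may treat them one at a time.

A map that contributes to $t(H,B)$ yields its share of embeddings already inside $K_n$. Indeed, the shells grow, so non-injective homomorphisms are negligible.

Next, let $\phi$ send $S\in\mathcal S(H)$ to the hub class and all other vertices to the bulk. Fix distinct images for the vertices of $S$. For $u\notin S$, let $U_u$ consist of the points of $X^{\phi(u)}$ that are joined in $K_n$ to the images of all neighbours of $u$ in $S$. Apply (L) to $H-S$, which has $e(H)-\Delta|S|$ edges, and sum over the $O((np^\Delta)^{|S|})$ choices of images. The error terms add up to $o(n^{v(H)}p^{e(H)})$, and the main terms give the contribution of $\phi$ to $\tau_S(A)$. Summing over finite sets of maps $\phi$ proves the claim.
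\end{proof}

\subsection{Paths}
\label{S3.3}

For a piecewise constant path $K=(K(t))_{t\in[0,1]}$ of graphs on $[n]$, let $\mathsf n(K)$ be the total number of active periods of all pairs. Put
\[
\cost(K)=\frac1m\Big(\mathsf n(K)+\kappa\int_0^1\ddd t\,|K(t)|\Big),\qquad f(K)=\big(f_H(K(t))\big)_{H\in\cH,\,t\in[0,1]}.
\]

\begin{lemma}
\label{L:pathcomp}
If $\limsup_n\cost(K_n)\le\alpha$, then there is a path $w$ with $I(w)\le\alpha$ such that $f(K_n)\to y(w)$ in $\cY$ along a subsequence.
\end{lemma}

\begin{proof}
Let $mV_n(t)$ be the number of switches up to time $t$, so that $V_n\le2\alpha+o(1)$. By Helly's theorem, $V_n\to V$ pointwise along a subsequence. Apply Proposition~\ref{P:comp}(i) to the graphs $K_n(s)$, with $s$ in a countable dense set that contains $0$, $1$ and the discontinuities of $V$.

By \eqref{lsc}, $\|w_s-w_{s'}\|\le|V(s)-V(s')|$, so $w$ extends by continuity to the remaining times. We also have $\limsup_n|K_n(t)\triangle K_n(s)|/m\le|V(t)-V(s)|$. By \eqref{cont}, the convergence of $f_H$ and the bounds \eqref{lsc} therefore extend to all times. Fatou's lemma gives $I(w)\le\alpha$, and bounded convergence gives convergence in $\cY$.
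\end{proof}

\begin{lemma}
\label{L:real}
Let $I(w)<\infty$, let $\mathcal O$ be an open neighbourhood of $y(w)$, let $\eps>0$, and let $\mathbb T'\subseteq\mathbb T$ be finite. Then there are a path $w'$ with $y(w')\in\mathcal O$ and paths of graphs $K_n$ such that
\[
\lim_n\cost(K_n)\le I(w)+\eps,\qquad f_H(K_n(t))\to y_H(w'_t)\quad\forall\,H\in\cH,\ t\in[0,1].
\]
All these paths are constant on the intervals of one finite partition of $[0,1]$, whose interior division points avoid $\mathbb T'$.
\end{lemma}

\begin{proof}
Enlarge $\mathbb T'$ so that it contains the finitely many times that occur in a basic neighbourhood of $y(w)$ inside $\mathcal O$. Take a fine partition whose interior division points avoid $\mathbb T'$ and separate its elements. On each interval freeze $w$ at one point, taken from $\mathbb T'$ when possible. This does not increase $\mathcal C$. Since $w$ has bounded variation, the frozen path converges to $w$ at almost all times as the mesh tends to $0$.

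Next restrict the kernels to $[0,\Lambda]\times[0,1]$ and $[0,\Lambda]^2$, with $\Lambda$ large. By \eqref{cont} we obtain a path $w'$ with $y(w')\in\mathcal O$ and $I(w')\le I(w)+\eps$. Call its successive values $w^j=(A^j,B^j)$.

Split $[n]$ into a set $\Gamma$ of size $\lfloor\Lambda np^\Delta\rfloor$, a set $Q$ of size $\lfloor\Lambda np^{\Delta/2}\rfloor$, and the rest $Z$. Give their vertices independent uniform labels $\xi_x$ in $[0,\Lambda]$, $[0,\Lambda]$ and $[0,1]$, respectively. Give each pair an independent uniform variable $U_{xx'}\in[0,1]$. Let $K^j$ contain $xx'$ if either $x\in\Gamma$, $x'\in Z$ and $U_{xx'}\le A^j(\xi_x,\xi_{x'})$, or $x,x'\in Q$ and $U_{xx'}\le B^j(\xi_x,\xi_{x'})$.

All three sets grow, so by Chebyshev's inequality all densities relative to these sets converge in probability. In particular, $|K^j|/m\to\|w^j\|$ and $|K^j\setminus K^{j-1}|/m\to\|(w^j-w^{j-1})^+\|$.

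A connected $F$ is mapped either into $Q$, with weight of order $p^{\Delta v(F)/2}$, or with one side $S$ into $\Gamma$, with weight of order $p^{\Delta|S|}$. These weights are $o(p^{e(F)})$ unless $F$ is $\Delta$-regular, respectively, all vertices in $S$ have degree $\Delta$. As in Step~3 above, $f_H(K^j)\to y_H(w^j)$. A diagonal argument selects deterministic graphs for which all these limits hold.
\end{proof}

\section{Proof of the sample-path LDP}
\label{S4}

We collect static estimates in Section~\ref{S4.1}, and prove the upper and the lower bound in Sections~\ref{S4.2} and \ref{S4.3}. Section~\ref{S4.4} shows that the rate function is good.

\subsection{Static estimates}
\label{S4.1}

For $\rho\ge p^\Delta$, define
\[
f^*_H(G;\rho)=\max\big\{f_H(K)\colon\,K\subseteq G,\ {\textstyle\int}K\le\rho\big\}.
\]

\begin{lemma}
\label{L:reg}
Let $\eta=\eee^{-\sqrt L}$. There is a family $\cR(\rho)$ of at most $(CL)^n$ sets of pairs, each of size at most $15n^2\rho/\eta$, such that for all $G$ and all $H\in\cH$,
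\[
f^*_H(G;\rho)\le\max_{R\in\cR(\rho)}f_H(G\cap R)+C\eta^{1/\Delta}(\rho/p^\Delta)^{e(H)/\Delta}.
\]
\end{lemma}

\begin{proof}
For each integer-valued function $c$ on $[n]$ with $0\le c\le\log(1+1/\rho)$ and $\int\eee^c\le2$, take the set $R=\{xx'\colon\rho\,\eee^{c(x)+c(x')+2}\ge\eta\}$. The bound on its size is Markov's inequality. Given a maximiser $K$, choose $c=\lfloor\log\omega\rfloor$. Every $\eta$-balanced homomorphism into $K$ uses only pairs in $R$, so Lemma~\ref{L:bal} applies.
\end{proof}

\begin{lemma}
\label{L:mom}
Let $G=G(n,p)$ and $j=\lfloor n^2\rho/(2e(H))\rfloor$. Uniformly in $a,a'>0$ and $\rho$,
\[
\PP\big(f^*_H(G;\rho)\le a,\ y_H(G)\ge a'\big)\le\big((1+o(1))\,a/a'\big)^j .
\]
\end{lemma}

\begin{proof}
Expand $\EE[y_H^j1_{\{f_H^*\le a\}}]$ as a sum over sequences of $j$ copies of $H$. A sequence contributes only if the union $K$ of each initial segment has $f_H(K)\le a$, because $\int K\le\rho$. Restrict to such sequences and drop the indicator. Now sum over the copies, starting from the last. By \eqref{cond}, each sum gives a factor of at most $(1+o(1))a$. Markov's inequality completes the proof.
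\end{proof}

Put $\rho_0=L^2p^\Delta$. A probability is called \emph{negligible} if it is at most $\eee^{-\Lambda mL}$ for every fixed $\Lambda$ and all large $n$.

\begin{lemma}
\label{L:good}
There are sets $\cG_n$ of graphs on $[n]$ with the following properties.
\begin{itemize}
\item[\rm(a)] The probability that $G_n(t)\notin\cG_n$ for some $t\le T$ is negligible.
\item[\rm(b)] Every sequence $G_n\in\cG_n$ has property {\rm(L)}.
\item[\rm(c)] If $G_n\in\cG_n$, $H\in\cH$ and $f_H^*(G_n;\rho_0)=O(1)$, then $y_H(G_n)\le f_H^*(G_n;\rho_0)+o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\rho=\rho_0$, $H\in\cH$ and rationals $a<a'$, the event in Lemma~\ref{L:mom} has negligible probability.

Next, fix $F$, $\eps>0$ and sets $U_u$ as in (L). By Janson's inequality \cite[Theorem~2.14]{JLR}, the number of embeddings is more than $\eps n^{v(F)}p^{e(F)}$ below its mean with probability at most $\eee^{-c\eps^2\Phi}$. Here $\Phi$ is the minimum of $n^{v(F')}p^{e(F')}$ over the subgraphs $F'\subseteq F$ with at least one edge. We have $\Phi\ge m/p$. For $v(F')=2$ this is clear, while for $v(F')\ge3$,
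\[
n^{v(F')}p^{e(F')}\ge(2m)^{3/2},\qquad 2m\ge p^{-\Delta}\ge p^{-2}.
\]
Since $n=o(m)$, the probability remains negligible after a union bound over the $2^{nv(F)}$ choices of sets.

Taking $\eps$ rational, we have countably many events of negligible probability. Let $\cG_n$ exclude the first $\ell_n$ of them, with $\ell_n\to\infty$ so slowly that $\PP(G(n,p)\notin\cG_n)$ is negligible. This gives (b) and (c). Given the clocks, the graph after each ring has law $G(n,p)$. Hence the probability in (a) is at most $(1+NT)\,\PP(G(n,p)\notin\cG_n)$.
\end{proof}

\subsection{Upper bound}
\label{S4.2}

Let $\mathcal F$ be closed, and let $0<\alpha<\inf_{\mathcal F}J$. For a set of pairs $R$, write $K^R(t)=G_n(Tt)\cap R$. Let $\cR^+$ consist of the unions of at most $\lceil\sqrt L\rceil$ members of $\cR(\rho_0)$. Since $n=o(m)$,
\begin{equation}
\label{small}
\log|\cR^+|=o(mL),\qquad\max_{R\in\cR^+}|R|\le mp^{-o(1)}.
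\end{equation}

\step1 \emph{Cost of a fixed set.} Fix $a\in(0,1)$, and consider one pair in rescaled time. Let $\mathsf n$ be its number of active periods in $[0,1]$, and let $\mathsf t$ be their total length. An active period is exponentially distributed with rate $(1-p)T$. By \eqref{AT}, its exponential moment of order $a\kappa L$ is bounded by a constant.

The event $\mathsf n=j\ge1$ requires that the pair starts active or has a first inactive period shorter than $1$, and that the next $j-1$ inactive periods are also shorter than $1$. This has probability at most $(p+pT)^j$, and it is independent of the lengths of the active periods. Hence
\[
\EE\,\eee^{aL(\mathsf n+\kappa\mathsf t)}\le1+\sum_{j\ge1}\big(Cp^{1-a}(1+T)\big)^j\le1+p^{1-a-o(1)} .
\]
Independence of the pairs, \eqref{small} and Markov's inequality give, after letting $a\uparrow1$,
\begin{equation}
\label{costbd}
\PP\big(\exists\,R\in\cR^+\colon\,\cost(K^R)>\alpha\big)\le\eee^{-(\alpha-o(1))mL}.
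\end{equation}

\step2 \emph{One set for all times.} Consider any sequence of trajectories that stay in $\cG_n$ and satisfy $\cost(K^R)\le\alpha$ for all $R\in\cR^+$. Starting from $R=\emptyset$, add a member of $\cR(\rho_0)$ to $R$ whenever this increases $\mathsf n(K^R)$ by more than $\alpha m/\sqrt L$. The procedure stops after fewer than $\lceil\sqrt L\rceil$ steps, at a set $R_n$. Put $K_n=K^{R_n}$.

For all $R'\in\cR(\rho_0)$ and all $t$, the graph $K^{R_n\cup R'}(t)$ has at most $\alpha m/\sqrt L$ edges outside $K_n(t)$. Lemma~\ref{L:reg} and \eqref{cont} therefore yield, uniformly in $t$,
\[
f^*_H(G_n(Tt);\rho_0)\le f_H(K_n(t))+o(1)=O(1).
\]
Apply Lemma~\ref{L:good}(b,c) and Proposition~\ref{P:comp}(ii) along an arbitrary sequence of times. This gives
\begin{equation}
\label{unif}
\sup_{t\in[0,1]}\big|y_H(G_n(Tt))-f_H(K_n(t))\big|\to0\qquad\forall\,H\in\cH .
\end{equation}

\step3 \emph{Conclusion.} Suppose that, for infinitely many $n$, some trajectory as in Step~2 has $Y_n\in\mathcal F$. By Lemma~\ref{L:pathcomp} and \eqref{unif}, a subsequence converges to $y(w)$ for a path $w$ with $I(w)\le\alpha$. Since $\mathcal F$ is closed, this contradicts the choice of $\alpha$. So, for large $n$, the event $\{Y_n\in\mathcal F\}$ is covered by the events in \eqref{costbd} and Lemma~\ref{L:good}(a). Letting $\alpha\uparrow\inf_{\mathcal F}J$, we get the upper bound.

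\subsection{Lower bound}
\label{S4.3}

Let $I(w)<\infty$, and let $\mathcal O$ be an open neighbourhood of $y(w)$. We may assume that $\mathcal O$ involves only finitely many graphs $H$ and a finite set of times $\mathbb T'$. Take $w'$ and $K_n$ from Lemma~\ref{L:real}, and put $K_n^*=\bigcup_tK_n(t)$, so that $|K_n^*|=O(m)$.

Surround each interior division point by a window of small length $\beta$ that avoids $\mathbb T'$. Let $E$ be the event that every pair in $K_n^*$ has the same state in $G_n(Tt)$ as in $K_n(t)$ for all $t$, except inside the windows in which its prescribed state changes.

For a single pair, the initial state has probability $p$ or $1-p$. Switching on across a window has probability $p(1-\eee^{-\beta T})\ge cp$, and switching off has probability at least $c$. Staying active for rescaled time $s$ has probability at least $\eee^{-sT}$, and staying inactive has probability at least $\eee^{-pT}$. Consequently,
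\begin{equation}
\label{PE}
\PP(E)\ge\eee^{-O(m)}\,p^{\mathsf n(K_n)}\exp\Big(-T\int_0^1\ddd t\,|K_n(t)|\Big)\ge\eee^{-(I(w)+\eps+o(1))mL}.
\end{equation}

Given $E$, the pairs outside $K_n^*$ are still independent and stationary. Let $t$ lie outside the windows. By \eqref{cond},
\[
\EE[y_H(G_n(Tt))\mid E]\le y_H(w'_t)+o(1).
\]
By \eqref{PE} and Lemma~\ref{L:good}(a), the trajectory stays in $\cG_n$ with conditional probability tending to $1$. In that case $y_H(G_n(Tt))\ge y_H(w'_t)-o(1)$ by Proposition~\ref{P:comp}(ii). Together these two facts give
\[
\EE\big[\,|y_H(G_n(Tt))-y_H(w'_t)|\ \big|\ E\big]\to0 .
\]
Inside the windows the conditional mean of $y_H$ is at most $(1+o(1))f_H(K_n^*)$, which is bounded independently of $\beta$. For small $\beta$ and large $n$, Markov's inequality therefore gives $\PP(Y_n\in\mathcal O\mid E)\ge\frac12$. With \eqref{PE}, this proves the lower bound.

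\subsection{Compact level sets}
\label{S4.4}

Let $w^j$ be paths with $\limsup_jI(w^j)\le\alpha$. By Lemma~\ref{L:real}, there are $n_j\to\infty$ and paths of graphs $K_{n_j}$ such that $\cost(K_{n_j})\le I(w^j)+1/j$ and $f(K_{n_j})$ is within distance $1/j$ of $y(w^j)$. By Lemma~\ref{L:pathcomp}, a subsequence of $y(w^j)$ converges to $y(w)$ for a path $w$ with $I(w)\le\alpha$. Hence the infimum in \eqref{J} is attained and the level sets of $J$ are compact. This completes the proof of Theorem~\ref{T:main}. \qed

\section{Proofs: Applications}
\label{S5}

The generator of the dynamics is $\mathcal L=\sum_b(\EE_b-\mathrm{Id})$, where $\EE_b$ averages over the state of the pair $b$. Its Dirichlet form is $\cE(g,g')=\sum_b\EE\,\Cov_b(g,g')$, and its spectral gap is $1$.

\subsection{Application 1}

\mbox{}

\medskip\noindent
\textbf{Proof of Theorem~\ref{T:short}.} Let $I(w)<\infty$ and $\int_0^1\ddd t\,y_H(w_t)\ge1+\delta$. Put $x=\sup_t\|w_t\|$ and $s=x^{-1}\int_0^1\ddd t\,\|w_t\|\in(0,1]$. By \eqref{finner} and the convexity of $\gamma_H$,
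\begin{equation}
\label{chain1}
\delta\le\int_0^1\ddd t\,\big(y_H(w_t)-1\big)\le\int_0^1\ddd t\,\gamma_H(\|w_t\|)\le s\,\gamma_H(x).
\end{equation}
Therefore
\begin{equation}
\label{chain2}
I(w)\ge x(1+\kappa s)\ge(1+\kappa s)\,\varphi_H(\delta/s).
\end{equation}
Conversely, for each $s$ equality is attained by a hub or a clique that is present during $[0,s]$ only. The time average is continuous on $\cY$. The right-hand side of \eqref{short} is continuous in $\delta$, because $\varphi_H$ is concave and increasing with $\varphi_H(0)=0$. The claim now follows from Theorem~\ref{T:main}. \qed

\medskip\noindent
\textbf{Proof of Corollary~\ref{C:paths}.} Since $J$ is good, it suffices to identify the minimisers. For these, equality holds throughout \eqref{chain1} and \eqref{chain2}. In case (i) the minimum in \eqref{short} is attained only at $s=1$, and so $y_{K_3}(w_t)=1+\delta$ for almost all $t$.

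In case (ii) it is attained only at $s=2/\kappa$, with $x=(\delta\kappa/2)^{2/3}$ and $\sqrt x>\frac32$. For $0<z<x$ we have $\gamma_{K_3}(z)/z=\max\{\frac32,\sqrt z\}<\sqrt x$. Hence, for almost all $t$, either $w_t=0$, or $\|w_t\|=x$ and $y_{K_3}(w_t)=1+\frac12\delta\kappa$. The times of the second kind form an interval up to a null set, since otherwise $\mathcal C(w)\ge2x$. \qed

\medskip
For Theorem~\ref{T:mid} we need two lemmas. The first transfers static tail bounds to the dynamics. Its proof adapts the argument of Gross \cite{G}; see \cite{DS,Wo} for the related sharp inequalities on the biased two-point space.

\begin{lemma}
\label{L:hyp}
For every $a\in(0,1)$ there is a $p_0>0$ such that, for all $p\le p_0$, all $n$, all $0\le t_0\le T$ and all functions $V$ on graphs,
\[
\EE\exp\Big(aV(G_n(t_0))+\frac aL\int_0^T\ddd t\,V(G_n(t))\Big)\le\big(\EE\,\eee^{V(G(n,p))}\big)^{a(1+T/L)} .
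\]
\end{lemma}

\begin{proof}
Put $q=2/(1-a)$. We claim that every positive function $g$ of one Bernoulli$(p)$ variable satisfies
\begin{equation}
\label{lsi}
\Ent(g^q)\le(L/a)\Cov(g,g^{q-1}).
\end{equation}
Let $z=g(1)/g(0)$, and fix $z_0$ large. If $z\ge z_0$, normalise $\EE g^q=1$ and put $\theta=pg(1)^q\in[p,1]$. Then $\Ent(g^q)\le\theta L$, while for small $p$,
\[
\Cov(g,g^{q-1})=(1-p)\,\theta\,(1-z^{-1})(1-z^{1-q})\ge a\theta .
\]
If $z\le z_0$, normalise $g(0)=1$. Then
\[
\Ent(g^q)\le\frac{\mathrm{Var}(g^q)}{\EE g^q}\le p(z^q-1)^2\le Cp(z-1)(z^{q-1}-1)\le2C\Cov(g,g^{q-1}),
\]
with $C$ depending only on $q$ and $z_0$. This proves \eqref{lsi} for small $p$. By subadditivity of entropy, $\Ent(g^q)\le(L/a)\,\cE(g,g^{q-1})$ for all positive functions $g$ on graphs.

Let $g_t(G)=\EE[\exp(\frac aL\int_0^t\ddd s\,V(G_n(s)))\mid G_n(0)=G]$, so that $\partial_tg_t=\mathcal Lg_t+\frac aLVg_t$ and $g_0=1$. By the variational formula for entropy,
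\[
\frac{\ddd}{\ddd t}\log\|g_t\|_q=\frac{\frac aL\EE[Vg_t^q]-\cE(g_t,g_t^{q-1})}{\EE g_t^q}
\le\frac aL\,\frac{\EE[Vg_t^q]-\Ent(g_t^q)}{\EE g_t^q}\le\frac aL\log\EE\,\eee^V .
\]
By reversibility and the Markov property, the expectation in the lemma equals $\EE[\eee^{aV}g_{t_0}g_{T-t_0}]$. Apply H\"older's inequality with exponents $1/a$, $q$, $q$.
\end{proof}

\begin{lemma}
\label{L:large}
Let $H$ be connected and $\Delta$-regular, and let $\eps>0$. There is an $x_0$ such that, for large $n$ and all $x\ge x_0$,
\[
\PP\big(y_H(G(n,p))\ge x\big)\le\exp\big(-(1-\eps)\,mL\,x^{2/v}\big).
\]
\end{lemma}

\begin{proof}
Take $\rho=L^2p^\Delta x^{2/v}$ and a small $\eps'>0$. By Lemma~\ref{L:mom}, the event $\{y_H\ge x,\ f_H^*\le(1-\eps')x\}$ has probability at most $\exp(-c\eps'mL^2x^{2/v})$.

If $f^*_H>(1-\eps')x$, then Lemma~\ref{L:reg} gives an $R\in\cR(\rho)$ with $f_H(G\cap R)\ge(1-2\eps')x$, because the error term there is $C\eta^{1/\Delta}L^vx=o(x)$. By \eqref{finner}, this forces $|G\cap R|\ge z:=(1-\eps/2)\,mx^{2/v}$ when $\eps'$ is small and $x_0$ is large. For fixed $R$, that has probability at most $(\eee|R|p/z)^z\le p^{(1-o(1))z}$. Finally, $|\cR(\rho)|=\eee^{o(mL)}$.
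\end{proof}

\medskip\noindent
\textbf{Proof of Theorem~\ref{T:mid}.} The function $\Psi$ is concave and increasing, with $\Psi(0+)=0$. It therefore suffices to prove both bounds with $\delta$ replaced by $\delta\pm O(\eps)$.

\step1 \emph{Upper bound on $\mathsf R_n$.} Let $\xi=(\delta+\eps)p^kT/L$, and let $\sigma$ be the minimiser in \eqref{Psi}. Require a clique on $\lceil n(\xi/\sigma)^{1/v}\rceil$ vertices to be present during $[0,\sigma L]$. The number of its vertices tends to infinity, and the event has probability at least $\exp(-(1+o(1))NL\Psi(\xi))$. The clique contributes at least $\delta+\eps-o(1)$ to the time average.

We have $\sigma L=o(T)$. After time $\sigma L$ the conditioned process dominates a stationary one. The time average of $y_H$ for the latter tends to $1$ in probability, because $\mathrm{Var}\,y_H\to0$. This gives the upper bound.

\step2 \emph{A test function.} Theorem~\ref{T:main} with $\mathbb T=\{0\}$, together with \eqref{finner}, gives $\PP(y_H>1+\eps)\le\eee^{-2c_0mL}$ for some $c_0>0$. Let $z=(y_H-1-\eps)^+$ and $V=mL\,r(z)$, where
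\[
r(0)=0,\qquad r(z)=c_0\quad(0<z<z_0),\qquad r(z)=(1-2\eps)z^{2/v}\quad(z\ge z_0).
\]
Choose the integer $z_0$ large. Then $r$ is non-decreasing. Summing the bound of Lemma~\ref{L:large} over the unit intervals in $[z_0,p^{-k}]$, we get
\begin{equation}
\label{EV}
\EE\,\eee^V\le1+\eee^{-cmL}.
\end{equation}

\step3 \emph{Lower bound on $\mathsf R_n$.} Consider a trajectory in the event that defines $\mathsf R_n$. Let $z_*$ be the largest number such that $z\ge z_*$ during a fraction at least $\eps p^k$ of the time. Since $z\le p^{-k}$, the time average of $z1_{\{z\le z_*\}}$ is at least $\delta-2\eps$. Put $\theta=(\delta-2\eps)T/L$, so that $\theta\to\infty$. At every time $t_0$ with $z\ge z_*$,
\begin{equation}
\label{Vlow}
V(G_n(t_0))+\frac1L\int_0^T\ddd t\,V(G_n(t))\ge mL\Big(r(z_*)+\theta\inf_{0<z\le z_*}\frac{r(z)}z\Big).
\end{equation}
We claim that, for large $n$, the right-hand side is at least $\Lambda:=(1-2\eps)NL\Psi(\theta p^k)$.

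Fix a large constant $z_1$. If $z_*\le z_1$, then the right-hand side is at least $c\,mL\theta$. On the other hand, $\Lambda\le CmL(\theta^{2/v}+p^{k-\Delta}\theta)=o(mL\theta)$, because $k>\Delta$. If $z_*>z_1$, then the infimum is attained at $z_*$. With $\sigma=\theta/z_*\ge\theta p^k$, the right-hand side equals
\[
(1-2\eps)\,mL\,(1+\sigma)(\theta/\sigma)^{2/v}=(1-2\eps)\tfrac12n^2L\,(1+\sigma)(\theta p^k/\sigma)^{2/v}\ge\Lambda .
\]

Now average Lemma~\ref{L:hyp} over $t_0\in[0,T]$, and use \eqref{EV} and \eqref{Vlow}:
\[
\eps p^k\,\eee^{a\Lambda}\,\eee^{-\mathsf R_n}\le\exp\big((1+T/L)\,\eee^{-cmL}\big).
\]
Since $\Lambda\ge mL$ and $\Lambda\ge cNp^kT$, both $\log(1/(\eps p^k))$ and $(1+T/L)\eee^{-cmL}$ are $o(\Lambda)$. Thus $\mathsf R_n\ge(a-o(1))\Lambda$. Let $a\uparrow1$ and $\eps\downarrow0$. \qed

\subsection{Application 2}

\mbox{}

\medskip\noindent
\textbf{Proof of Theorem~\ref{T:long}.} Put $x=(1+\delta)p^k$. The proof has 4 steps.

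\step1 \emph{Spectral bound.} Let $\nu$ be a probability measure on graphs. Let $X_b$ be the state of the pair $b$, and let $q_b$ be its conditional mean under $\nu$ given all other pairs. If $g^2$ is the density of $\nu$ with respect to $G(n,p)$ and $g\ge0$, then
\[
\cE(g,g)=\sum_b\EE_\nu\cD_p(q_b).
\]
This expression is convex in $\nu$ and invariant under permutations of the vertices. For exchangeable $\nu$, write $\bar\cD=\EE_\nu\cD_p(q_{12})$, and let $\pi(F)$ be the probability that a fixed copy of $F$ is present.

For $\theta\ge0$, apply the exponential Markov inequality with the potential $\theta Np^ky_H$. Bound the Feynman-Kac semigroup by its top eigenvalue, as in \cite{Wu}. By convexity, the Rayleigh quotient may be restricted to exchangeable $\nu$. We obtain
\begin{equation}
\label{spec}
\mathsf R_n\ge NT\inf_{\nu\text{ exchangeable}}\big\{\bar\cD+\theta\,(x-\pi(H))\big\}.
\end{equation}

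\step2 \emph{Lower bound on $\mathsf R_n$ in {\rm(i)}.} For $S\subseteq[n]$ disjoint from $b$, let $q_b^S$ be the conditional mean of $X_b$ given the other pairs inside $S\cup b$. The number $a_j=\EE_\nu(q_b^S)^2$ depends only on $j=|S|$, is non-decreasing in $j$, and lies in $[0,1]$. Hence there is a $j\le n-v$ with $a_{j+v-2}-a_j=O(1/n)$.

Fix $S$ of size $j$ and a copy of $H$ disjoint from it. In $\EE_\nu\prod_{b\in E(H)}X_b$ we replace the factors $X_b$ by $q_b^S$, one at a time. When $b$ is treated, all other factors are functions of the pairs other than $b$ inside $S\cup V(H)$. We may therefore replace $X_b$ by its conditional mean given those pairs, which differs from $q_b^S$ by $O(n^{-1/2})$ in $L^2$. As in \cite{CDi}, H\"older's inequality now gives
\[
\pi(H)\le\EE_\nu(q_b^S)^k+O(n^{-1/2}).
\]
Let $\theta\ge0$ be a subgradient of $\hat\psi_p$ at $x$. Since $\cD_p$ is convex,
\[
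\bar\cD\ge\EE_\nu\cD_p(q_b^S)\ge\hat\psi_p(x)+\theta\big(\EE_\nu(q_b^S)^k-x\big).
\]
So \eqref{spec} yields $\mathsf R_n\ge NT(\hat\psi_p(x)-o(1))$. Note that $\hat\psi_p(x)>0$, because $\cD_p$ is continuous and vanishes only at $p$.

\step3 \emph{Lower bound on $\mathsf R_n$ in {\rm(ii)}.} Fix $\eps>0$. In this step constants may depend on $\eps$. From $\sqrt{(1-p)q}\le\sqrt p+\sqrt{\cD_p(q)}$ we get, for small $p$ and all $q\in[0,1]$,
\begin{equation}
\label{pt}
q\le(1+\eps)p+C\cD_p(q),\qquad q\le(1+\eps)\cD_p(q)\ \text{ if }q\ge Cp .
\end{equation}
Condition on all pairs except one edge $b$ of $F$. The first inequality in \eqref{pt} gives $\pi(F)\le(1+\eps)p\,\pi(F-b)+C\bar\cD$. By induction, for every fixed $F$,
\begin{equation}
\label{crude}
\pi(F)\le\big((1+\eps)p\big)^{e(F)}+C\bar\cD .
\end{equation}

To sharpen the last constant, place one edge $b$ of $H$ on the pair $12$. Let $h\in[0,1]$ be the fraction of the injective placements of the other vertices for which all other edges are present. Then $\pi(H)=\EE_\nu[hq_{12}]$ and $\EE_\nu h=\pi(H-b)$. Use both parts of \eqref{pt}, and note that $\cD_p(q)=O(p)$ for $q\le Cp$. For every $\eta>0$ this gives
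\begin{equation}
\label{sharp}
\pi(H)\le(1+\eps)p\,\pi(H-b)+(1+\eps)\bar\cD+C\eta\,\bar\cD+Cp\,\nu(h>\eta).
\end{equation}

Suppose that $h>\eta$, and look at a second edge of $H$. Then either vertex $1$ or vertex $2$ has degree at least $\eta n/4$, or a fraction at least $\eta/4$ of all vertices do. By exchangeability, Markov's inequality and \eqref{crude},
\[
\nu(h>\eta)\le C_\eta\,\nu(\deg1\ge\eta n/4)\le C_\eta\,\pi(K_{1,k})\le C_\eta(p^k+\bar\cD).
\]
Insert this and \eqref{crude} into \eqref{sharp}, and choose $\eta$ small. For large $n$ we get
\[
\pi(H)\le(1+2\eps)^kp^k+(1+2\eps)\bar\cD .
\]
Now \eqref{spec} with $\theta=1/(1+2\eps)$ gives $\mathsf R_n\ge NTp^k(\delta-O(\eps))$.

\step4 \emph{Upper bounds on $\mathsf R_n$.} In case (ii), require the graph to be complete during $[0,s]$, with $s=(\delta+\eps)p^kT$. This has probability at least $\eee^{-N(L+s)}$, where $L=o(s)$, and it contributes $\delta+\eps$ to the time average. Afterwards the process dominates a stationary one. The average of $y_H$ for the latter over $[s,T]$ has mean $1$. By the spectral gap, its variance is at most $2\EE y_H^2/(T-s)\le2p^{-k}/(T-s)\to0$. Hence $\mathsf R_n\le(1+o(1))Ns$.

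In case (i), choose $q_1,q_2\in(0,1)$ and $\beta\in[0,1]$ with
\[
\beta q_1^k+(1-\beta)q_2^k>x,\qquad\beta\cD_p(q_1)+(1-\beta)\cD_p(q_2)\le\hat\psi_p(x)+\eps .
\]
For $q\in(0,1)$, consider independent edges with on-rate $\sqrt{p(1-p)q/(1-q)}$ and off-rate $\sqrt{p(1-p)(1-q)/q}$. Their equilibrium density is $q$. In equilibrium, their relative entropy with respect to the original dynamics is $\cD_p(q)$ per pair and per unit of time.

Let $\mathbb Q$ start from $G(n,p)$, and use $q_1$ until time $\beta T$ and $q_2$ afterwards. The edge density relaxes exponentially fast, so the relative entropy of $\mathbb Q$ is at most $NT(\hat\psi_p(x)+\eps)+O(N)$. Under $\mathbb Q$ the graph is an ERRG at each time, and so the event in $\mathsf R_n$ has $\mathbb Q$-probability tending to $1$. The entropy inequality gives $\mathsf R_n\le(1+o(1))NT(\hat\psi_p(x)+\eps)$. \qed

\end{document}
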